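# Grassmann Gaussian variables and the stability of the spectral gap of free Fermions without locality

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that the spectral gap of an arbitrary quadratic fermionic Hamiltonian survives weak few-body interactions. Nothing is assumed about the range, decay or size of the hopping and pairing amplitudes, and the modes need not carry any geometry. If the free gap is $\Delta$ and the weighted interaction strength per mode is $J<\Delta$, the interacting gap is at least $\Delta-J$. The proof treats the imaginary time Schrödinger equation as a Kolmogorov equation on a Grassmann algebra, and tests it against Grassmann Gaussian variables realized as bounded operators. A maximum principle over these variables takes the place of the usual expansions. As an application, ground state perturbation theory converges with a radius proportional to $\Delta$, uniformly in the number of modes.

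# Table of contents

1. Introduction
2. Grassmann Gaussian variables
3. A maximum principle
4. The imaginary time dynamics
5. Weakly interacting Fermions

# 1 Introduction

A system of free fermions is given by a Hamiltonian $H_0$ which is quadratic in creation and annihilation operators $c_x^*,c_x$, indexed by a finite set $\mathbb X$ of modes. It is gapped when its ground state is unique and separated from the rest of the spectrum by some $\Delta>0$. Band insulators, integer quantum Hall systems and mean field superconductors are of this kind. With interactions the Hamiltonian becomes

$$H=H_0+V,\qquad V=\sum_{X\subset\mathbb X}V_X, \tag{1}$$

where $V_X$ is an even polynomial in the modes of $X$. The norm of $V$ typically grows with $|\mathbb X|$, so ordinary perturbation theory says nothing about large systems. The stability problem asks for conditions, uniform in $\mathbb X$, under which $H$ is still gapped.

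The known solutions [6, 8, 11] require $H_0$ to be local. They assume either that its amplitudes decay on a Euclidean lattice, or that its Green function is absolutely summable. This leaves out general long range hopping and pairing, and models with all-to-all couplings. On expanders and hyperbolic lattices, even nearest neighbor hopping need not give a summable Green function. Where the theorems do apply, the admissible coupling depends on the dimension and on the decay constants of $H_0$.

The purpose of this paper is to show that the only relevant feature of $H_0$ is its gap. Let

$$J:=\max_{x\in\mathbb X}\sum_{X\ni x}10^{7|X|}\,\|V_X\|. \tag{2}$$

We prove that, *for every quadratic $H_0$ with gap $\Delta>J$, the Hamiltonian $H$ has a unique ground state and a gap at least $\Delta-J$* (Theorem 19). Up to the numerical constant in (2), both the threshold and the loss are optimal. The result follows from a basis independent one (Theorem 18). There the interaction defines a positive one-particle operator $\mathcal J$, and the many-body gap is at least the lowest eigenvalue of $\varepsilon-\mathcal J$, where $\varepsilon$ is the energy operator of the free excitations.

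In Lemma 4 we use a tool from the approach of Albeverio, Borasi, De Vecchi and Gubinelli [1] to fermionic stochastic quantization. Following Osterwalder and Schrader [15], they realize Grassmann Gaussian variables as bounded operators. Because of this boundedness, the linear damping in a Grassmann Langevin equation controls any sufficiently weak polynomial drift, whatever its sign. They obtain in turn a bound for all times, a contraction, and a description of the limit.

Our proof has three similar steps, for the equation $\partial_t\Psi=-H\Psi$, viewing Fock space as a Grassmann algebra. The free Hamiltonian is then a linear damping, and $-H$ is a Kolmogorov operator with additional terms of order zero and of order higher than two. These terms prevent us from writing a stochastic equation. Moreover, the fixed point argument of [1] uses a projective norm of the drift, which is a summability condition. We work with laws, and evaluate $\Psi$ on *all* Gaussian variables whose correlation has operator norm at most one.

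This set of laws is stable under Ornstein–Uhlenbeck steps acting on a few modes. By the exclusion principle, such steps produce polynomials of bounded degree. It follows that, at a maximum point, each interaction term is bounded by the damping of the modes it involves. The damping is *quadratic* in these modes, so the terms add up as positive operators. This is why no summability is needed.

We have not optimized the constants. We do not treat degenerate free ground states, nor interactions which decay more slowly than exponentially in $|X|$.

**Structure of the paper.** Section 2 introduces the Gaussian variables and the weights to be studied. Section 3 contains the estimates at a maximum point. Section 4 applies them to the imaginary time dynamics and proves the abstract gap theorem. Section 5 returns to the model (1) and deduces the convergence of perturbation theory.

## 1.1 Relations with previous works

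**Stability of free fermions.**

For translation invariant lattice insulators, convergent expansions were developed by Giuliani, Mastropietro and Porta [7]. The general stability results closest to ours are the following.

a) Hastings [8] and Koma [11] treat exponentially decaying $H_0$ on $\mathbb Z^d$. They double the system and use methods for frustration-free Hamiltonians [3, 13, 14], which rely on Lieb–Robinson bounds. Hastings obtains a gap $\Delta-c_1J$ for $J\leqslant J_0$, where $c_1$ and $J_0$ depend on $d$, $\Delta$ and the decay constants. His theorem also admits certain interactions with large supports which (2) excludes.

b) De Roeck and Salmhofer [6] use determinant bounds and tree expansions [16, 18]. They allow general sets of modes and non-self-adjoint interactions. Their hypothesis is that the product of the interaction strength and a weighted $L^1$ norm of the free covariance is small. For exponentially decaying $H_0$ on $\mathbb Z^d$ and coupling $g$, they lose $O(|g|^{1/(n+1)})$ in the gap, with $n$ the least integer above $d/2$. They remark that their method does not reach $n=0$. Theorem 19 removes the $L^1$ hypothesis and gives a linear loss.

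Recent works on Gibbs sampling, cooling and classical simulation of weakly interacting fermions [4, 19, 20] likewise assume locality or summability of the free part.

**Zero-free regions and ground state representations.**

Rayudu, Misawa, Zhao and Takahashi [17] derive a gap from a Lee–Yang theorem for fermions. They need no geometry and allow strong coupling, but require an external field and interactions of a special attractive form. The idea that absence of zeros yields a gap is common to their argument and ours.

Following a logarithmic derivative along a domain, and exploiting affine dependence on low rank perturbations, is inspired by the barrier method of Marcus, Spielman and Srivastava [12]. Zero-free operator norm balls appear in Barvinok's work on mixed discriminants [2]. Studying the ground state through its logarithm, and excited states through their ratio to it, goes back to Kirkwood and Thomas [10] and to Datta and Kennedy [5]. Lemma 11 is a form of Julia's lemma, and Lemma 17 uses the Schwarz lemma for diameters in the manner of Landau and Toeplitz.

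# 2 Grassmann Gaussian variables

Let $\mathfrak h$ be a finite dimensional complex Hilbert space, with scalar product antilinear on the left. No estimate below depends on its dimension. We regard the Grassmann algebra $\Lambda=\Lambda\mathfrak h$ also as Fock space, with vacuum $\Omega=1$, and write $\Lambda_+$ and $\Lambda_-$ for its even and odd parts.

Left multiplication by $f$ is denoted by $a^*(f)$. Its adjoint $a(f)$ is the left derivative, so that $\{a(f),a^*(g)\}=\langle f,g\rangle$ and $\|a(f)\|=\|f\|$. An operator $D$ on $\mathfrak h$ extends to a homomorphism $\Gamma(D)$ and to a derivation $\mathrm d\Gamma(D)$ of $\Lambda$. In particular $\mathrm d\Gamma(|x\rangle\langle y|)=a^*(x)a(y)$.

## 2.1 Bounded realization

**Definition 1.** *A correlation is an antisymmetric bilinear form $K$ on $\mathfrak h$. We write $K(f,g)=\langle\kappa f,g\rangle$ with $\kappa$ antilinear, so that*

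$$\langle\kappa f,g\rangle=-\langle\kappa g,f\rangle. \tag{3}$$

*We denote by $\mathfrak B$ the compact convex set of correlations with $\|\kappa\|\leqslant1$.*

As in [1, Section 2.3], consider the bounded operators

$$X_K(f):=a^*(f)+a(\kappa f).$$

They are linear in $f$ and anticommute by (3). Hence $X_K$ extends to a homomorphism from $\Lambda$ to the operators on Fock space, that is, to a Grassmann random variable. Its law is $\omega_K(P):=\langle\Omega,X_K(P)\Omega\rangle$. The map $WP:=X_K(P)\Omega$ satisfies

$$Wa^*(u)=X_K(u)W,\qquad Wa(w)=a(w)W, \tag{4}$$

the second relation because $\{a(w),X_K(f)\}=\langle w,f\rangle$. This gives the Gaussian integration by parts formula

$$\omega_K(a^*(f)P)=\omega_K(a(\kappa f)P), \tag{5}$$

which, together with $\omega_K(1)=1$, determines $\omega_K$.

For an orthonormal basis $(e_i)$ and an operator $D$ on $\mathfrak h$ we put

$$Q_K:=\sum_{i<j}K(e_i,e_j)a(e_j)a(e_i),\qquad K^D(f,g):=K(Df,Dg).$$

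The correlations

$$N_{x,y}(f,g):=\langle x,f\rangle\langle y,g\rangle-\langle y,f\rangle\langle x,g\rangle$$

span the space of all correlations, and $Q_{N_{x,y}}=a(y)a(x)$.

**Lemma 2.** *We have $\omega_{K+N}=\omega_K\circ e^{Q_N}$ and $\omega_{K^D}=\omega_K\circ\Gamma(D)$. The functionals $\omega_K$, $K\in\mathfrak B$, span the dual of $\Lambda_+$.*

**Proof.** If $\nu$ is the antilinear map of $N$, then $[Q_N,a^*(f)]=a(\nu f)$, and $Q_N$ commutes with annihilation operators. Thus $\omega_K\circ e^{Q_N}$ satisfies (5) with $\kappa+\nu$. Similarly, $\Gamma(D)a^*(f)=a^*(Df)\Gamma(D)$ and $a(y)\Gamma(D)=\Gamma(D)a(D^*y)$ show that $\omega_K\circ\Gamma(D)$ satisfies (5) with $D^*\kappa D$.

Finally, for $P\in\Lambda_+$ the derivatives at $K=0$ of the polynomial $\omega_K(P)=\omega_0(e^{Q_K}P)$ give all the coefficients of $P$. So $P=0$ if this polynomial vanishes on $\mathfrak B$. $\square$

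**Definition 3.** *A leg is an operator $b=a^*(u)+a(w)$ with $\|u\|^2+\|w\|^2\leqslant1$. A monomial of degree $m$ is a product $B=b_1\cdots b_m$ of legs, and we associate with it the operator*

$$\Pi_B:=\sum_{i=1}^m\big(|u_i\rangle\langle u_i|+|w_i\rangle\langle w_i|\big).$$

*A short family is a finite family of mutually orthogonal vectors of norm at most one.*

Under a Gaussian law, a monomial can be replaced by pure derivatives. The boundedness of $X_K$ makes the cost exponential in the degree instead of factorial.

**Lemma 4.** *Let $B$ be a monomial of degree $m$, let $K\in\mathfrak B$ and put $y_i:=w_i+\kappa u_i$. For each $T\subset\{1,\dots,m\}$ with $m-|T|$ even there are $c_T\in\mathbb C$ and a short family $h^T$ of $|T|$ vectors such that*

$$\omega_K(BP)=\sum_Tc_T\,\omega_K\big(a(h^T_1)\cdots a(h^T_{|T|})P\big),\qquad P\in\Lambda,$$

*and*

$$\sum_T36^{|T|}|c_T|\leqslant75^m,\qquad\sum_j|h_j^T\rangle\langle h_j^T|\leqslant\sum_{i=1}^m|y_i\rangle\langle y_i|. \tag{6}$$

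**Proof.** By (4), $\omega_K(BP)=\langle\Omega,\tilde b_1\cdots\tilde b_mWP\rangle$ with $\tilde b_i=a^*(u_i)+a(y_i)$. Normal ordering the product by Wick's theorem and using (4) again, we get

$$\omega_K(BP)=\sum_T\pm\Big\langle\Omega,\prod_{i\notin T}\tilde b_i\,\Omega\Big\rangle\,\omega_K\Big(\prod_{i\in T}a(y_i)\,P\Big).$$

Since $\|y_i\|\leqslant\sqrt2$, we have $\|\tilde b_i\|\leqslant3$. The vacuum expectation is therefore at most $3^{m-|T|}$ in modulus, and it vanishes if $m-|T|$ is odd.

Let $k=|T|$. Diagonalizing the Gram matrix, we obtain orthogonal vectors $y'_1,\dots,y'_k$ from $(y_i)_{i\in T}$ by a unitary $k\times k$ matrix. This leaves $\sum_{i\in T}|y_i\rangle\langle y_i|$ unchanged and multiplies $\prod_{i\in T} a(y_i)$ by a phase. Put $h_j^T=y_j'/\max(1,\|y'_j\|)$. Since $\sum_j\|y_j'\|^2\leqslant2k$, the inequality of arithmetic and geometric means gives

$$\prod_j\max(1,\|y_j'\|)\leqslant\prod_j(1+\|y_j'\|^2)^{1/2}\leqslant3^{k/2}\leqslant2^k.$$

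Hence $|c_T|\leqslant3^{m-k}2^k$, and (6) follows from $3+72=75$. $\square$

## 2.2 Local Ornstein–Uhlenbeck steps

A step of a Grassmann Ornstein–Uhlenbeck motion contracts the variable and adds an independent Gaussian, so it changes $K$ into $K^D+N$. We need steps which act on a few modes and have complex parameters. Given $K\in\mathfrak B$ and a short family $h=(h_1,\dots,h_{2l})$, define

$$\Pi_h:=\sum_{j=1}^{2l}|h_j\rangle\langle h_j|,\qquad D_r:=1-(1-r)\Pi_h,\qquad K_{r,z}:=K^{D_r}+\sum_{i=1}^lz_iN_{h_{2i-1},h_{2i}}, \tag{7}$$

for $(r,z)\in\mathbb C\times\mathbb C^l$. Note that $0\leqslant\Pi_h\leqslant1$ and $K_{1,0}=K$. For $l=0$ we have $K_{r,z}=K$.

**Lemma 5.**

i. *If $|r|+\max_i|z_i|\leqslant1$, then $K_{r,z}\in\mathfrak B$.*

ii. *For $P\in\Lambda$, $\omega_{K_{r,z}}(P)$ is a polynomial of degree at most $2l$ in $r$ and at most one in each $z_i$. At $r=1$, the coefficient of $z_1\cdots z_l$ is $\pm\,\omega_K(a(h_1)\cdots a(h_{2l})P)$.*

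iii. *If $|r|,|z_i|\leqslant1/4$, then $K_{r,z}-K=\sum_jc_jN_{x_j,x'_j}$ with $\|x_j\|,\|x_j'\|\leqslant1$ and $\sum_j|c_j|\leqslant3l$.*

**Proof.** For $p\in[0,1]$ and $|r|\leqslant1$ we have $|1-p+rp|^2\leqslant1-(1-|r|)p$. Therefore

$$\|D_rf\|^2+(1-|r|)\langle f,\Pi_hf\rangle\leqslant\|f\|^2.$$

Two applications of the Cauchy–Schwarz inequality give

$$|K_{r,z}(f,g)|\leqslant\|D_rf\|\|D_rg\|+(1-|r|)\langle f,\Pi_hf\rangle^{1/2}\langle g,\Pi_hg\rangle^{1/2}\leqslant\|f\|\|g\|,$$

which is (i). By Lemma 2,

$$\omega_{K_{r,z}}(P)=\omega_K\Big(\Gamma(D_r)\prod_{i=1}^l\big(1+z_ia(h_{2i})a(h_{2i-1})\big)P\Big).$$

In an eigenbasis of $\Pi_h$, each eigenvalue of $\Gamma(D_r)$ is a product of at most $2l$ nonconstant affine functions of $r$. This proves (ii).

For (iii), let $D'=(1+D_r)/2$, which is a contraction. Then

$$K^{D_r}(f,g)-K(f,g)=K((D_r-1)f,D'g)+K(D'f,(D_r-1)g),$$

that is, $K^{D_r}-K=-(1-r)\sum_jN_{h_j,D'^*\kappa h_j}$. The moduli of all the coefficients add up to at most $\frac54\cdot2l+\frac l4\leqslant3l$. $\square$

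## 2.3 Admissible weights

**Definition 6.** *A nonzero $\Psi\in\Lambda_+$ is admissible if*

$$|\omega_K(a(f)a(g)\Psi)|\leqslant\|f\|\,\|g\|\,|\omega_K(\Psi)|,\qquad K\in\mathfrak B,\quad f,g\in\mathfrak h. \tag{8}$$

The vacuum is admissible, and the admissible elements form a closed subset of $\Lambda_+\setminus\{0\}$.

**Lemma 7.** *If $\Psi$ is admissible, then $\omega_K(\Psi)\neq0$ for all $K\in\mathfrak B$. If $K,K'\in\mathfrak B$ and $K'-K=\sum_jc_jN_{x_j,x_j'}$ with $\|x_j\|,\|x_j'\|\leqslant1$, then*

$$|\omega_{K'}(\Psi)|\leqslant e^{\sum_j|c_j|}\,|\omega_K(\Psi)|. \tag{9}$$

**Proof.** Let $\phi(s)=\omega_{K+s(K'-K)}(\Psi)$ for $s\in[0,1]$. Lemma 2 and (8) give $|\phi'|\leqslant\sum_j|c_j|\,|\phi|$, so (9) follows from Gronwall's inequality. If $\omega_K(\Psi)$ vanished at one point of $\mathfrak B$, it would vanish on all of $\mathfrak B$ by (9). Lemma 2 would then give $\Psi=0$. $\square$

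For admissible $\Psi$ we can thus define the normalized functionals

$$\rho_K(P):=\frac{\omega_K(P)}{\omega_K(\Psi)},\qquad K\in\mathfrak B.$$

When $\Psi=e^{-U}$, the quantity $\rho_K(G\Psi)$ is the Gibbs average of $G$ with potential $U$ and Gaussian reference law $\omega_K$.

**Lemma 8.** *Let $\Psi$ be admissible, $K\in\mathfrak B$, $P\in\Lambda$, and let $h$ be a short family of $2l$ vectors. If $|\rho_{K_{r,z}}(P)|\leqslant C$ whenever $|r|,|z_i|\leqslant1/4$, then*

$$|\rho_K(a(h_1)\cdots a(h_{2l})P)|\leqslant2\cdot36^{2l}\,C.$$

**Proof.** By Lemma 5 (iii) and (9), the polynomial $\omega_{K_{r,z}}(P)$ is bounded by $Ce^{3l}|\omega_K(\Psi)|$ on this polydisc. By Cauchy's estimate, its coefficient of $r^jz_1\cdots z_l$ is at most $4^{j+l}$ times this bound. We sum over $j\leqslant2l$ and use Lemma 5 (ii). The total factor is at most $\frac43(64e^3)^l\leqslant2\cdot36^{2l}$. $\square$

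**Corollary 9.** *If $\Psi$ is admissible, $K\in\mathfrak B$ and $B$ is a monomial of even degree $m\geqslant0$, then $|\rho_K(B\Psi)|\leqslant2\cdot75^m$.*

**Proof.** Apply Lemma 4, and then Lemma 8 with $P=\Psi$ and $C=1$. $\square$

# 3 A maximum principle

Throughout this section $\Psi$ is admissible, $R\in\Lambda_+$, and

$$F(K'):=\rho_{K'}(R),\qquad K'\in\mathfrak B.$$

This function is holomorphic near $\mathfrak B$. We fix a point $K\in\mathfrak B$ *at which $\operatorname{Re}F$ attains its maximum*, and put $Z:=R-F(K)\Psi$. Then $\rho_{K'}(Z)=F(K')-F(K)$, and in particular $\rho_K(Z)=0$.

## 3.1 The dissipation form

For an operator $A$ on $\mathfrak h$, Lemma 2 gives

$$q(A):=\rho_K(\mathrm d\Gamma(A)Z)=\frac{\mathrm d}{\mathrm ds}F(K^{1+sA})\Big|_{s=0}. \tag{10}$$

Thus $q(A)$ is the rate at which the linear damping $A$ lowers $F$ at its maximum. Since $q$ is linear, $q(A)=\operatorname{Tr}(AM)$ for an operator $M$. By (5),

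$$\langle y,Mx\rangle=\rho_K(a^*(x)a(y)Z)=\rho_K(a(\kappa x)a(y)Z). \tag{11}$$

**Lemma 10.** *We have $M\geqslant0$ and $M\kappa=\kappa M$. Consequently, for a monomial $B$ and the vectors $y_i$ of Lemma 4,*

$$q\Big(\sum_i|y_i\rangle\langle y_i|\Big)\leqslant2q(\Pi_B). \tag{12}$$

**Proof.** If $A\geqslant0$ and $\operatorname{Re}s\geqslant0$, then $K^{\exp(-sA)}\in\mathfrak B$. By maximality $\operatorname{Re}(s\,q(A))\geqslant0$ for all such $s$, so $q(A)$ is real and nonnegative. Hence $M\geqslant0$.

By (11), the expression $\langle\kappa y,Mx\rangle$ is antisymmetric in $x$ and $y$. Using (3) we obtain

$$\langle M\kappa y,x\rangle=-\langle\kappa x,My\rangle=\langle\kappa My,x\rangle.$$

So $\kappa$ commutes with $M$, and therefore with $M^{1/2}$, which is a real polynomial in $M$. It follows that $\|M^{1/2}\kappa u\|\leqslant\|M^{1/2}u\|$. Then

$$\langle y_i,My_i\rangle\leqslant2\langle w_i,Mw_i\rangle+2\langle u_i,Mu_i\rangle,$$

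and summing over $i$ gives (12). $\square$

The next lemma says that the infinitesimal quantity $q$ controls finite local steps.

**Lemma 11.** *For every short family $h$ of $2l$ vectors and $|r|,|z_i|\leqslant1/4$,*

$$|F(K_{r,z})-F(K)|\leqslant6\,q(\Pi_h).$$

**Proof.** Let $\varphi(r,z):=F(K)-F(K_{r,z})$ and $\mathcal D:=\{|r|+\max_i|z_i|<1\}$. By Lemma 5 (i), $\varphi$ is holomorphic near $\overline{\mathcal D}$ and has nonnegative real part on $\overline{\mathcal D}$. By (10),

$$\varphi(r,0)=(1-r)\,q(\Pi_h)+O(|1-r|^2).$$

If $\varphi$ is constant, it is zero and there is nothing to prove. Otherwise $\operatorname{Re}\varphi>0$ on $\mathcal D$. Harnack's inequality gives $\operatorname{Re}\varphi(r,0)\geqslant\frac{1-r}{2}\operatorname{Re}\varphi(0,0)$ for $r\in(0,1)$, so $q(\Pi_h)>0$.

The function $p:=\operatorname{Re}(1/\varphi)$ is also positive and pluriharmonic on $\mathcal D$. Hence $(1-r)p(r,0)\leqslant2p(0,0)$, and letting $r\uparrow1$ yields

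$$p(0,0)\geqslant\frac1{2q(\Pi_h)}.$$

Harnack's inequality on complex lines through the origin gives $p\geqslant p(0,0)/3$ on $\frac12\overline{\mathcal D}$. This set contains the stated polydisc, and on it $|\varphi|\leqslant1/p\leqslant6q(\Pi_h)$. $\square$

## 3.2 Domination of monomials

**Proposition 12.** *For every monomial $B$ of even degree $m$,*

$$|\rho_K(BZ)|\leqslant24\cdot75^m\,q(\Pi_B).$$

**Proof.** Expand by Lemma 4. For each family $h=h^T$, Lemma 11, (6) and (12) give

$$|\rho_{K_{r,z}}(Z)|\leqslant6q(\Pi_h)\leqslant12q(\Pi_B),\qquad|r|,|z_i|\leqslant1/4.$$

We conclude by Lemma 8 and (6). $\square$

To propagate admissibility we also need to control commutators at a point where (8) is an equality.

**Proposition 13.** *Suppose that $R=a(f)a(g)\Psi$ with unit vectors $f,g$, and that $F(K)=1$. Then, for every self-adjoint $A$,*

$$\rho_K\big([\mathrm d\Gamma(A),a(f)a(g)]\Psi\big)=-\langle f,Af\rangle-\langle g,Ag\rangle, \tag{13}$$

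*and, for every monomial $B$ of even degree $m\geqslant2$,*

$$\big|\rho_K\big([B,a(f)a(g)]\Psi\big)\big|\leqslant m\,75^m\big(q(\Pi_B)+\langle f,\Pi_Bf\rangle+\langle g,\Pi_Bg\rangle\big). \tag{14}$$

**Proof.** Let $K'\in\mathfrak B$. By (8) there is a vector $\xi$ with $\|\xi\|\leqslant1$ such that $\rho_{K'}(a(x)a(g)\Psi)=\langle x,\xi\rangle$ for all $x$. Since $\langle f,\xi\rangle=F(K')$, we have $\|\xi-f\|^2\leqslant2|1-F(K')|$. The same argument applies to the second slot, so

$$\begin{aligned}|\rho_{K'}(a(x)a(g)\Psi)-\langle x,f\rangle|&\leqslant\|x\|\,(2|1-F(K')|)^{1/2},\\|\rho_{K'}(a(f)a(x)\Psi)-\langle x,g\rangle|&\leqslant\|x\|\,(2|1-F(K')|)^{1/2}.\end{aligned} \tag{15}$$

At $K'=K$ the right-hand sides vanish. Together with $[\mathrm d\Gamma(A),a(f)]=-a(Af)$, this proves (13).

Since $a(f)^2=a(g)^2=0$, we have $a(f)Z=-a(f)\Psi$ and $a(g)Z=-a(g)\Psi$. Hence (11) and (15) at $K'=K$ give

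$$\langle g,Mx\rangle=-\langle\kappa x,f\rangle,\qquad\langle f,Mx\rangle=\langle\kappa x,g\rangle.$$

In particular $\langle g,Mg\rangle\leqslant1$ and $\langle f,Mf\rangle\leqslant1$. The Cauchy–Schwarz inequality for $M\geqslant0$ then yields

$$|\langle\kappa x,f\rangle|^2\leqslant\langle x,Mx\rangle,\qquad|\langle\kappa x,g\rangle|^2\leqslant\langle x,Mx\rangle. \tag{16}$$

Let $\vartheta^2$ denote the bracket on the right of (14). Let $B^{(i)}$ and $B^{(ij)}$ be the monomials obtained from $B$ by omitting the indicated legs. The anticommutation relations give

$$\begin{aligned}[B,a(f)a(g)]={}&\sum_i\pm\langle f,u_i\rangle B^{(i)}a(g)+\sum_j\pm\langle g,u_j\rangle B^{(j)}a(f)\\&+\sum_{i\neq j}\pm\langle f,u_i\rangle\langle g,u_j\rangle B^{(ij)}.\end{aligned} \tag{17}$$

Both $\sum_i|\langle f,u_i\rangle|$ and $\sum_j|\langle g,u_j\rangle|$ are at most $\sqrt m\,\vartheta$. By Corollary 9, the last sum in (17) contributes at most $2m\,75^{m-2}\vartheta^2$.

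For the first sum, apply Lemma 4 to the odd monomial $B^{(i)}$. Each resulting term has the form

$$\rho_K\big(a(h_1)\cdots a(h_{2l})P\big),\qquad P=a(h_{2l+1})a(g)\Psi.$$

By (6) and (16),

$$|\langle h_{2l+1},f\rangle|^2\leqslant\sum_k|\langle w_k+\kappa u_k,f\rangle|^2\leqslant2\vartheta^2.$$

Now use the steps (7) for the family $(h_1,\dots,h_{2l})$. Lemma 11, (6) and (12) give $|1-F(K_{r,z})|\leqslant12\vartheta^2$ for all $(r,z)$ in the polydisc of Lemma 8. On this polydisc, (15) therefore implies

$$|\rho_{K_{r,z}}(P)|\leqslant(\sqrt2+\sqrt{24})\,\vartheta\leqslant7\vartheta.$$

By Lemma 8 and (6), $|\rho_K(B^{(i)}a(g)\Psi)|\leqslant14\cdot75^{m-1}\vartheta$. The second sum in (17) is treated in the same way, with $f$ and $g$ exchanged. Altogether the left side of (14) is at most

$$\big(28\sqrt m\,75^{m-1}+2m\,75^{m-2}\big)\vartheta^2\leqslant m\,75^m\vartheta^2.\qquad\square$$

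# 4 The imaginary time dynamics

Let $\varepsilon$ be a self-adjoint operator on $\mathfrak h$, and let

$$H=\mathrm d\Gamma(\varepsilon)+V,\qquad V=\sum_\alpha v_\alpha B_\alpha. \tag{18}$$

The sum is finite, $v_\alpha\in\mathbb C$, and $B_\alpha$ is a monomial of even degree $m_\alpha\geqslant2$. We do not assume that $V$ is self-adjoint.

**Definition 14.** *The strength of $V$, for the decomposition (18), is the positive operator*

$$\mathcal J:=\sum_\alpha10^{3m_\alpha}|v_\alpha|\,\Pi_{B_\alpha}.$$

Throughout this section we assume that

$$\varepsilon-\mathcal J\geqslant\gamma\qquad\text{for some }\gamma>0. \tag{19}$$

**Remark 15.** The generator of a finite dimensional Grassmann Langevin equation with linear drift $-\varepsilon$ [1, Lemma 34] has the form $-H$. The nonlinear drift gives monomials with one derivative, and the noise gives monomials with two. In that case $H\Omega=0$, and Theorem 16 below is trivial. A physical interaction also creates excitations out of the vacuum, and this is why a nontrivial weight $\Psi$ is needed.

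For $m\geqslant2$, both $24\cdot75^m$ and $m\,75^m$ are at most $\frac12 10^{3m}$. In the setting of Section 3, Proposition 12 therefore gives

$$\operatorname{Re}\rho_K(HZ)\geqslant q(\varepsilon)-\tfrac12q(\mathcal J). \tag{20}$$

Suppose that $\Psi_t$ solves $\partial_t\Psi_t=-H\Psi_t$. For a differentiable family $R_t$, the function $F_t(K)=\omega_K(R_t)/\omega_K(\Psi_t)$ satisfies, wherever the denominator is nonzero,

$$\partial_tF_t(K)=-\rho_K(HZ)+\rho_K\big((\partial_t+H)R_t\big),\qquad Z=R_t-F_t(K)\Psi_t. \tag{21}$$

Here $\rho_K$ is normalized by $\Psi_t$.

## 4.1 A bound for all times

**Theorem 16.** *The element $\Psi_t:=e^{-tH}\Omega$ is admissible for all $t\geqslant0$.*

**Proof.** Let $t_0$ be the supremum of the $t$ such that $\Psi_s$ is admissible for all $s\leqslant t$, and suppose that $t_0<\infty$. Since $\Psi_{t_0}\neq0$, it is admissible by closedness. By Lemma 7 and compactness, the function

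$$\eta(t):=\max_{K\in\mathfrak B,\ \|f\|=\|g\|=1}\left|\frac{\omega_K(a(f)a(g)\Psi_t)}{\omega_K(\Psi_t)}\right|$$

is defined and continuous on an interval $[0,t_0+\delta)$. The definition of $t_0$ forces $\eta(t_0)=1$. As $\eta(0)=0$, we have $t_0>0$.

Choose a maximizer $(K,f,g)$ at time $t_0$, and put $R_t=a(f)a(g)\Psi_t$. After changing the phase of $f$ we may assume that $F_{t_0}(K)=1$. Since $\operatorname{Re}F_t(K)\leqslant1$ for $t\leqslant t_0$, we have $\operatorname{Re}\partial_tF_{t_0}(K)\geqslant0$.

On the other hand, $K$ is a maximum point of $\operatorname{Re}F_{t_0}$, and $(\partial_t+H)R_t=[H,a(f)a(g)]\Psi_t$. By (21), (20) and Proposition 13,

$$\begin{aligned}\operatorname{Re}\partial_tF_{t_0}(K)&\leqslant-q(\varepsilon)+\tfrac12q(\mathcal J)-\langle f,\varepsilon f\rangle-\langle g,\varepsilon g\rangle\\&\qquad+\tfrac12\big(q(\mathcal J)+\langle f,\mathcal Jf\rangle+\langle g,\mathcal Jg\rangle\big)\\&\leqslant-q(\varepsilon-\mathcal J)-2\gamma<0.\end{aligned}$$

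This is a contradiction. $\square$

## 4.2 Long-time behavior

For a continuous function $F$ on $\mathfrak B$, let

$$\operatorname{osc}F:=\max_{K_+,K_-\in\mathfrak B}|F(K_+)-F(K_-)|.$$

**Lemma 17.** *Suppose that $\Psi_t=e^{-tH}\Psi_0$ is admissible for all $t\geqslant0$. Let $R\in\Lambda_+$ and $F_t(K):=\omega_K(e^{-tH}R)/\omega_K(\Psi_t)$. Then*

$$\operatorname{osc}F_t\leqslant e^{-2\gamma t}\operatorname{osc}F_0,\qquad\max_{\mathfrak B}|F_t|\leqslant\max_{\mathfrak B}|F_0|.$$

**Proof.** By (19), (20) and (21), at every maximum point $K$ of $\operatorname{Re}F_t$ we have

$$\operatorname{Re}\partial_tF_t(K)\leqslant-\gamma\,q(1)\leqslant0. \tag{22}$$

The function $d(t):=\operatorname{osc}F_t$ is locally Lipschitz. Let $t>0$ be a point of differentiability. If $d(t)=0$, then $d'(t)=0$. Otherwise, after multiplying $R$ by a constant, we may assume that

$$F_t(K_+)-F_t(K_-)=d(t)=1$$

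for some $K_\pm\in\mathfrak B$. Then $K_+$ is a maximum point of $\operatorname{Re}F_t$, and $K_-$ is a maximum point of $\operatorname{Re}(-F_t)$. Let $q_\pm$ be the corresponding forms (10).

The function $s\mapsto d(s)-\operatorname{Re}(F_s(K_+)-F_s(K_-))$ has a minimum at $s=t$. Applying (22) to $R$ and to $-R$, we get

$$d'(t)\leqslant-\gamma\,\big(q_+(1)+q_-(1)\big).$$

Consider $\chi(\zeta):=F_t(\zeta K_+)-F_t(\zeta K_-)$. It is holomorphic near the closed unit disc and bounded there by one, with $\chi(0)=0$ and $\chi(1)=1$. The Schwarz lemma gives $|\chi(\zeta)|\leqslant|\zeta|$, and so $\operatorname{Re}\chi'(1)\geqslant1$. Since $K^{(1+s)1}=(1+s)^2K$, formula (10) gives

$$q_+(1)+q_-(1)=2\chi'(1)\geqslant2.$$

Thus $d'\leqslant-2\gamma d$ almost everywhere, which proves the first claim.

For the second claim, multiply $R$ by a phase so that $F_t(K)=\max_{\mathfrak B}|F_t|$ at some $K$. Then $K$ maximizes $\operatorname{Re}F_t$. By (22), the locally Lipschitz function $\max_{\mathfrak B}|F_t|$ has nonpositive derivative wherever it is differentiable. $\square$

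## 4.3 The spectral gap

**Theorem 18.** *Let $H$ be given by (18) and assume (19). Then $H$ has an algebraically simple eigenvalue $E_0$, and every other eigenvalue $E$ of $H$ satisfies*

$$\operatorname{Re}E\geqslant\operatorname{Re}E_0+\gamma.$$

*The eigenvector of $E_0$ is admissible, and on $\Lambda_+$ the bound holds with $2\gamma$. The spectral projection $P_0$ of $E_0$ satisfies*

$$|\operatorname{Tr}(P_0B)|\leqslant2\cdot75^m \tag{23}$$

*for every monomial $B$ of even degree $m$.*

**Proof.** Let $\Psi_t=e^{-tH}\Omega$. By Theorem 16 we can apply Lemma 17 with $R=H\Omega$. In this case

$$F_t(K)=\frac{\omega_K(H\Psi_t)}{\omega_K(\Psi_t)},\qquad\frac{\omega_K(\Psi_t)}{\omega_0(\Psi_t)}=\exp\Big(-\int_0^t\big(F_s(K)-F_s(0)\big)\,\mathrm ds\Big).$$

The integrand decays exponentially, so the ratio on the left converges for every $K\in\mathfrak B$. By Lemma 2, $\Psi_t/\omega_0(\Psi_t)$ converges to some $\Psi_\infty\in\Lambda_+$. Since $\omega_0(\Psi_\infty)=1$, the limit is nonzero, and hence admissible.

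The function $\omega_K(H\Psi_\infty)/\omega_K(\Psi_\infty)$ is the limit of $F_t(K)$, so it has zero oscillation. Call its value $E_0$. Then $H\Psi_\infty=E_0\Psi_\infty$, again by Lemma 2.

Next apply Lemma 17 to the admissible solution $e^{-tE_0}\Psi_\infty$. The seminorm

$$|\!|\!|R|\!|\!|:=\operatorname{osc}\big(K\mapsto\omega_K(R)/\omega_K(\Psi_\infty)\big)$$

is a norm on $\Lambda_+/\mathbb C\Psi_\infty$, and

$$|\!|\!|e^{-t(H-E_0)}R|\!|\!|\leqslant e^{-2\gamma t}|\!|\!|R|\!|\!|.$$

Every eigenvalue of $H-E_0$ on this quotient therefore has real part at least $2\gamma$. This proves the assertion on $\Lambda_+$, including algebraic simplicity.

For the odd part, add to $\mathfrak h$ one mode $e$ of energy $\gamma$, and leave $V$ unchanged. The new Hamiltonian $H'$ still satisfies (19). It has the same $E_0$, because $e^{-tH'}\Omega=e^{-tH}\Omega$. The even part of the enlarged algebra is $\Lambda_+\oplus(e\wedge\Lambda_-)$, and on the second summand $H'$ acts as $H+\gamma$. Hence every eigenvalue $E$ of $H$ on $\Lambda_-$ satisfies

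$$\operatorname{Re}E+\gamma\geqslant\operatorname{Re}E_0+2\gamma.$$

Finally, $e^{-t(H-E_0)}B\Psi_\infty$ converges to $P_0B\Psi_\infty=\operatorname{Tr}(P_0B)\Psi_\infty$. The second estimate of Lemma 17, with $R=B\Psi_\infty$, and Corollary 9 give (23). $\square$

# 5 Weakly interacting Fermions

## 5.1 Definition of the model

Let $\mathbb X$ be any finite set, and let $c_x,c_x^*$, $x\in\mathbb X$, satisfy the canonical anticommutation relations on the corresponding Fock space. Consider an arbitrary self-adjoint quadratic Hamiltonian

$$H_0=\sum_{x,y}t_{xy}\,c_x^*c_y+\frac12\sum_{x,y}\big(p_{xy}\,c_x^*c_y^*+\overline{p_{xy}}\,c_yc_x\big),$$

with $t$ Hermitian and $p$ antisymmetric. We assume that $H_0$ has a unique ground state and a gap at least $\Delta>0$. For nonempty $X\subset\mathbb X$, let $V_X$ be an even element of the algebra generated by $c_x,c_x^*$ with $x\in X$. Define $H$ and $J$ by (1) and (2).

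## 5.2 Stability of the gap

**Theorem 19.** *If $J<\Delta$, then $H$ has an algebraically simple eigenvalue $E_0$, and every other eigenvalue $E$ satisfies*

$$\operatorname{Re}E\geqslant\operatorname{Re}E_0+\Delta-J.$$

*In particular, if $V$ is self-adjoint, then $H$ has a unique ground state and a gap at least $\Delta-J$.*

**Proof.** A Bogoliubov transformation identifies Fock space with $\Lambda\mathfrak h$, where $\dim\mathfrak h=|\mathbb X|$, in such a way that $H_0=\mathrm d\Gamma(\varepsilon)+\mathrm{const}$ with $\varepsilon\geqslant\Delta$. The Majorana operators

$$\mu_{x,1}=c_x+c_x^*,\qquad\mu_{x,2}=\mathrm i(c_x^*-c_x)$$

take the form $\mu_j=a^*(\zeta_j)+a(\zeta_j)$ with $\|\zeta_j\|=1$. They satisfy $\{\mu_j,\mu_k\}=2\delta_{jk}$ and span the linear fields, so $a(f)=\frac12\sum_j\langle f,\zeta_j\rangle\mu_j$. Computing $\{a(f),a^*(f)\}$ from this formula, we find

$$\sum_j|\zeta_j\rangle\langle\zeta_j|=2. \tag{24}$$

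Each $\mu_j/\sqrt2$ is a leg, with associated operator $|\zeta_j\rangle\langle\zeta_j|$.

Expand $V_X$ in the $\frac12 4^{|X|}$ even products of distinct Majorana operators of $X$. These products are unitary and orthonormal for the normalized trace, so each coefficient is at most $\|V_X\|$ in modulus. The constant term only shifts the spectrum. A product of degree $m\leqslant2|X|$ equals $2^{m/2}$ times a monomial in the sense of Definition 3. Therefore

$$\mathcal J\leqslant\sum_X\tfrac12\,4^{|X|}\,2^{|X|}\,10^{6|X|}\,\|V_X\|\sum_{x\in X}\sum_{\sigma=1,2}|\zeta_{x,\sigma}\rangle\langle\zeta_{x,\sigma}|\leqslant\frac J2\sum_j|\zeta_j\rangle\langle\zeta_j|=J,$$

where the last step is (24). Theorem 18 applies with $\gamma=\Delta-J$. $\square$

**Remark 20.** The linear dependence on $J$ and $\Delta$ cannot be improved. With $n_x=c_x^*c_x$, the Hamiltonian $\Delta(n_1-n_2)-\lambda n_1n_2$ has gap exactly $\Delta-\lambda$ for $0\leqslant\lambda\leqslant\Delta$.

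**Remark 21.** To see the difference from an $L^1$ criterion, let $n=|\mathbb X|$ be a power of two and $p=0$. Let $t$ be $\Delta/\sqrt n$ times the Walsh–Hadamard matrix. Then $t^2=\Delta^2$, and the spectral projections $(1\pm t/\Delta)/2$ have off-diagonal entries of modulus $1/(2\sqrt n)$. The $L^1$ norm of the zero temperature covariance is of order $\sqrt n/\Delta$. The criterion of [6] thus allows couplings of order $\Delta/\sqrt n$, whereas Theorem 19 allows couplings of order $\Delta$.

## 5.3 Convergence of the perturbative series

**Corollary 22.** *Assume (19), and let $E_0(\lambda)$ and $P_0(\lambda)$ be the eigenvalue and projection given by Theorem 18 for $\mathrm d\Gamma(\varepsilon)+\lambda V$. They are analytic in a neighborhood of the disc $|\lambda|\leqslant1$. For every monomial $B$ of even degree $m$, all Taylor coefficients of $\operatorname{Tr}(P_0(\lambda)B)$ at zero are bounded by $2\cdot75^m$.*

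*In particular, for the model of Section 5.1, the Rayleigh–Schrödinger series for the ground state energy and the ground state correlations of $H_0+\lambda V$ converge for $|\lambda|<\Delta/J$.*

**Proof.** For $|\lambda|\leqslant1$ the strength of $\lambda V$ is $|\lambda|\mathcal J\leqslant\mathcal J$, so Theorem 18 applies. The eigenvalue $E_0(\lambda)$ is simple, and its real part is strictly smaller than that of any other eigenvalue. Both properties persist under small changes of $\lambda$. Analyticity then follows from finite dimensional perturbation theory [9, Chapter II].

The bound on the coefficients is Cauchy's estimate applied to (23). For the last statement, replace $V$ by $sV$ with $0<s<\Delta/J$, and use the inequality $\mathcal J\leqslant J$ from the proof of Theorem 19. $\square$
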